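\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}
\title[Identification from Latent Factors]{Multivariate Causal Effects under Unmeasured Confounding: Identification from Latent Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Factor models are often fitted to multivariate outcomes in the hope that the latent factors will absorb unmeasured confounding. Existing results for such models bound the causal effects, or identify them by assuming that some effects are zero. We prove that the effects can be identified without instruments, negative controls, sparsity or a parametric selection model. The loadings and the distributions of the factor scores are unknown and may change with treatment. We assume that the ranks of the scores are similar across treatment levels and that their dependence is restricted, for example to independence. With two or more factors and any finite number of treatment levels, the potential outcome distributions are globally identified for almost every assignment mechanism. With a binary treatment and independent, suitably non-Gaussian factors that can be matched across arms, they are identified for every mechanism that is bounded away from zero and one and strictly monotone in three factors. Both numbers, two and three, are the smallest possible. We deduce posterior consistency, at almost every parameter, for a Bayesian causal factor model that includes the assignment mechanism. When the scores are observed, we obtain root-$n$ asymptotically normal estimators of quantile treatment effects.
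\end{abstract}

\section*{1. Introduction}

Many observational studies follow the effect of one exposure on a whole panel of outcomes. Wildfire smoke changes the concentrations of dozens of chemical species, and a drug changes the expression of thousands of genes. Such outcomes are correlated because they share a few underlying sources, and the same sources may influence who is exposed. It is natural to ask whether the joint distribution of the outcomes contains enough information to remove this confounding.

Zorzetto et al.\ (2025) proposed a Bayesian factor model with this aim. Each treatment level has its own loadings and its own factor scores, which are independent given the covariates and follow flexible mixture distributions. Their identification formula averages over the population distribution of the scores. The data, however, reveal the scores of a treatment level only among the units that selected it. Something must link the arms before the population distribution can be recovered.

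Previous work supplies this link through knowledge about the effects, or does without it. Wang et al.\ (2017) assume negative control outcomes or sparse effects. Zheng et al.\ (2022) obtain bounds that depend on a sensitivity parameter. Zhou et al.\ (2024) identify effects from three conditionally independent outcomes when the levels of the confounder can be recovered in each arm and matched across arms by an ordering or indexing condition. For linear factor models they also turn to sparsity. Linear non-Gaussian methods (Hoyer et al., 2008; Tramontano et al., 2024) use independent sources, but require constant effects and a treatment that is linear in the sources. Nonseparable models with heterogeneous effects rely on an instrument (Chernozhukov and Hansen, 2005; Vuong and Xu, 2017), also when the outcome is multivariate (Kono, 2024). The recent approach of Schur et al.\ (2026) requires several environments. Cai et al.\ (2025) give a general criterion for identification in terms of classes of propensity scores and outcome distributions.

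We show that the dependence structure of the factors can itself provide the link. When the arms are correctly aligned and pooled, they must restore a population in which the scores are, say, independent. An alignment consists of a few matrices and functions of one variable, whereas independence constrains a function of several variables. Our main results turn this observation into global identification, first for almost every assignment mechanism (Theorem~1) and then under explicit conditions that cover monotone selection (Theorem~2). To our knowledge, these are the first such results for continuous factors with unknown distributions, treatment-specific loadings and a nonparametric assignment mechanism.

Several ingredients come from earlier work. Rank similarity is due to Chernozhukov and Hansen (2005), and independent factors have a long history in selection models (Carneiro et al., 2003). In linear systems, Hausman and Taylor (1983) showed that the disturbance of one equation can serve as an instrument in another. The dimension count behind Theorem~1 is in the spirit of Sauer et al.\ (1991). Torgovitsky (2015) and D'Haultf{\oe}uille and F\'evrier (2015) obtained identification by iterating monotone maps generated by an instrument. We combine orbits of monotone maps with the argument of Kotlarski (1967), whose extension by analytic continuation appears in Evdokimov and White (2012).

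Section~2 sets out the model and reduces identification to an alignment problem. Section~3 states the identification theorems and shows that they are sharp. Section~4 treats estimation, and Section~5 discusses the limits of the results. All proofs are in the Supplementary Materials.

\section*{2. Causal setup}

\subsection*{Notation and Overview}
Let $T\in\{0,\dots,K\}$, with $K\ge1$, be the treatment, and let $Y(t)\in\R^q$ be the potential outcomes. We observe $(T,Y)$, where $Y=Y(T)$. All statements are conditional on a value of the measured covariates, which we omit. The outcomes follow the factor model
\begin{equation}\label{model}
Y(t)=\mu_t+\Lambda_tL(t)+\xi(t),
\end{equation}
with $q\times k$ loadings $\Lambda_t$, scores $L(t)\in\R^k$ and errors $\xi(t)$. Let $F_{tj}$ be the distribution function of $L_j(t)$, and put $F_t(l)=(F_{t1}(l_1),\dots,F_{tk}(l_k))$. The vector of \emph{ranks} $U(t)=F_t(L(t))$ plays the role of the unmeasured confounder.

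\subsection*{Causal Estimands and Identifying Assumptions}
Our target is the law of $(T,Y(t))$ for every $t$. It determines the average and quantile effects on each outcome, both overall and among the treated. We make four assumptions.

\medskip\noindent\emph{Factor structure.} After deletion of any one row of $\Lambda_t$, the remaining rows contain two disjoint nonsingular $k\times k$ submatrices. The scores $L(t)$ have finite second moments and a positive continuous density $f_t$ on $\R^k$. The error $\xi(t)$ is independent of $(T,L(t))$. Its coordinates are independent and centered, with finite variances and characteristic functions without zeros.

\medskip\noindent\emph{Rank similarity.} The law of $(T,U(t))$ does not depend on $t$. We write $(T,U)$ for a pair with this law. We call the law of $U$ the \emph{copula}, and $e_t(u)=\P(T=t\mid U=u)$ the \emph{assignment mechanism}.

\medskip\noindent\emph{Positivity.} For every $t$, $e_t>0$ almost everywhere.

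\medskip\noindent\emph{Restricted dependence.} The copula belongs to a given \emph{thin} class $\C$, defined as follows. Divide $(0,1)^k$ into $m^k$ cells of side $1/m$. We require that $\C$ be a countable union of classes $\C_r$ such that, for each $m$, the arrays of cell probabilities of the copulas in $\C_r$ lie in the image of a locally Lipschitz map $\Phi_{rm}$. This map is defined on an open subset of $\R^{d_r(m)}$, and $d_r(m)=o(m^k)$ as $m\to\infty$.

\medskip
The condition on $\Lambda_t$ is that of Anderson and Rubin (1956). It holds for almost every matrix when $q\ge2k+1$. Gaussian errors, including degenerate ones, are allowed. Rank similarity holds if the $U(t)$ are identically distributed given the unmeasured variables that determine treatment. It places no restriction on how treatment changes the intercepts, the loadings or the marginal distributions of the scores.

For $k\ge2$, thin classes include the independence copula, used by Zorzetto et al.\ (2025), and the Gaussian copulas with unknown correlation. They also include all finite mixtures of product laws, with an unspecified number of components, since $r$ components require $d_r(m)=r(km+1)$. Thus the scores may be dependent through a discrete latent variable.

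A \emph{representation} is a specification of \eqref{model} that satisfies these assumptions. It is \emph{identified} if every representation with the same law of $(T,Y)$ has the same law of $(T,Y(t))$ for every $t$.

\subsection*{Identification}
The first step uses each arm separately. Primes refer to a second representation.

\begin{property}\label{reduce}
Suppose that two representations give the same law to $(T,Y)$. Then they have the same number of factors and the same error laws. For each $t$ there is an invertible affine map $A_t$ with $\mu'_t+\Lambda'_tA_t(l)=\mu_t+\Lambda_tl$ for all $l$. The homeomorphisms $H_t=F'_t\circ A_t\circ F_t^{-1}$ of $(0,1)^k$ satisfy
\begin{equation}\label{align}
(T,H_T(U))\eqd(T,U').
\end{equation}
If $H_0=\dots=H_K$, the two representations give the same law to $(T,Y(t))$ for every $t$.
\end{property}

Property~\ref{reduce} is classical factor analysis, and it leaves the causal problem open. We must show that $H_T(U)$ cannot have a law in $\C$ unless all the maps $H_t$ agree.

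\section*{3. Identification in the Causal Factor Model}

\subsection*{Two Factors and Almost Every Mechanism}
Let $e^\circ$ be any positive mechanism. Let $\psi_1,\psi_2,\dots$ be measurable functions on $(0,1)^k$, bounded by one, such that no nonzero integrable function is orthogonal to all of them. The cosine basis is an example. Define
\begin{equation}\label{prior}
e_t^\beta(u)=\frac{e^\circ_t(u)\exp\{\sum_\ell\beta_{t\ell}\psi_\ell(u)\}}{\sum_{s}e^\circ_s(u)\exp\{\sum_\ell\beta_{s\ell}\psi_\ell(u)\}},
\end{equation}
where the $\beta_{t\ell}$ are independent, have Lebesgue densities, and are almost surely absolutely summable. Normal coefficients give a Gaussian process prior on the log-odds of treatment.

\begin{theorem}\label{generic}
Let $k\ge2$ and let $\C$ be thin. Fix any intercepts, loadings, error laws and score laws that satisfy the factor structure and have a common copula in $\C$. For almost every $\beta$, the representation with mechanism $e^\beta$ is identified.
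\end{theorem}

The conclusion is global. The competing representation may have any loadings, any score distributions, any copula in $\C$ and any mechanism. The factors may be Gaussian, and they need not be labelled across arms. Since the coefficients in \eqref{prior} can be taken arbitrarily small, every mechanism is a uniform limit of mechanisms that yield identification.

\subsection*{Three Factors and Every Monotone Mechanism}
Theorem~\ref{generic} does not tell us whether a particular mechanism is exceptional. We now give explicit conditions. Let $T$ be binary, and write $e=e_1$ and $p=\P(T=1)$. Consider the class $\mathcal M$ of representations with independent ranks and the following two properties.

\medskip\noindent\emph{Strict positivity.} The function $e$ is bounded away from zero and one.

\medskip\noindent\emph{Markers.} In each column of $\Lambda_t$, a unique entry has the largest absolute value, and this entry is positive. Its row is different for different columns and is the same for $t=0$ and $t=1$.

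\medskip
The marker rows need not be known. They serve only to match the order and signs of the factors across arms.

A density is \emph{nearly Gaussian} if its logarithm differs from a quadratic polynomial by a bounded function. Logistic and Student densities are not nearly Gaussian. Neither are finite mixtures of normals with a common variance and at least two distinct means.

Factor $j$ is \emph{active} if $\P\{e(U)=e(U^{(j)})\}=0$, where $U^{(j)}$ is $U$ with its $j$-th coordinate replaced by an independent copy. If $e$ is real analytic, every factor on which it depends is active. There is \emph{selection in a tail} if, for some $j$ and $\eta>0$, the function $\P(T=1\mid U_j=u)-p$ has constant sign and absolute value at least $\eta$ for almost every $u$ near one end of $(0,1)$.

\begin{theorem}\label{explicit}
Suppose that a representation in $\mathcal M$ satisfies the following conditions:
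\begin{enumerate}
\item[(i)] in each arm, at most one score has a nearly Gaussian density;
\item[(ii)] at least three factors are active;
\item[(iii)] there is selection in a tail.
\end{enumerate}
Then it is identified within $\mathcal M$. Conditions (ii) and (iii) hold whenever $e$ is strictly increasing or strictly decreasing in each of three of its arguments.
\end{theorem}

The competing representation need not satisfy (i)--(iii), and no smoothness of $e$ is required. The proof has two parts. Selection destroys the independence of the scores within an arm, so independent component analysis (Comon, 1994) does not apply. The first part is a version of the Darmois--Skitovich theorem that survives selection.

\begin{property}\label{ds}
Let $f=\prod_jf_j$ and $f'=\prod_jf'_j$ be products of positive continuous probability densities on $\R$, with at most one $f_j$ nearly Gaussian. Let $A$ be an invertible affine map such that $\log f-\log f'\circ A$ is bounded. Then the linear part of $A$ is the product of a permutation matrix and a diagonal matrix.
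\end{property}

The second part aligns the ranks.

\begin{property}\label{rigid}
Let $U$ be uniform on $(0,1)^k$, and let the binary variable $T$ have a mechanism that satisfies (ii) and (iii). Let $s_1,\dots,s_k$ be increasing homeomorphisms of $(0,1)$. Put $V_j=U_j$ if $T=0$ and $V_j=s_j(U_j)$ if $T=1$. If $V_1,\dots,V_k$ are independent, then every $s_j$ is the identity.
\end{property}

The idea is that a wrong alignment moves each treated unit one step along an orbit of $s_j$. Counting steps gives integers $N_j$ such that both $(N_j)$ and $(N_j+T)$ have independent coordinates. With three coordinates, adding $T$ must then have the same effect in law as adding the constant $p$. This is impossible for an integer variable.

Property~\ref{rigid} is also of interest without any loadings. It shows that three outcomes with independent ranks identify all their quantile treatment effects under monotone selection. In effect, the outcomes act as instruments for one another.

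\subsection*{The Role of Each Condition}
Call two representations \emph{confusable} if they give the same law to $(T,Y)$ but different average effects on the treated.

\begin{theorem}\label{sharp}
Let $T$ be binary.
\begin{enumerate}
\item[(a)] Take any representation with independent ranks and continuous $e$. If $e$ depends on at most one rank, in particular if $k=1$, the representation is confusable with another that has independent ranks. If the competing copula is unrestricted, it is confusable with another for every such $e$.
\item[(b)] For every $k\ge2$ there is a confusable pair in $\mathcal M$ whose first member satisfies (i) and (iii), with $e$ smooth and strictly monotone in two ranks.
\item[(c)] For every $k\ge3$ there is a confusable pair in $\mathcal M$ whose first member satisfies (i) and has $k$ active factors.
\end{enumerate}
\end{theorem}

Thus two factors are necessary in Theorem~\ref{generic}, three are necessary in Theorem~\ref{explicit}, and neither the restriction on the copula nor condition (iii) can be removed. These examples can be taken to satisfy the positivity, conditional ignorability and indirectness assumptions of Zorzetto et al.\ (2025). Those three assumptions alone therefore do not identify the effects.

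\section*{4. Estimation}

\subsection*{Posterior Consistency}
Under \eqref{model}, with error density $\varphi_t$, a unit with data $(t,y)$ contributes
\[
\int e_t(F_t(l))\,f_t(l)\,\varphi_t(y-\mu_t-\Lambda_tl)\,dl
\]
to the likelihood. The term $e_t(F_t(l))$ is absent from the model of Zorzetto et al.\ (2025). Including it allows the posterior to learn the causal effects.

\begin{corollary}\label{doob}
Consider a prior on a standard Borel family of representations with $k\ge2$ and copulas in a thin class, such that the laws of $(T,Y)$ and $(T,Y(t))$ are measurable in the parameter. Suppose that the mechanism is \eqref{prior}, with $\beta$ independent of the other parameters. Let $\tau$ be a real measurable functional of the laws of $(T,Y(t))$, $0\le t\le K$. For prior-almost every parameter, the posterior of $\tau$ from an independent sample converges almost surely to the point mass at its true value.
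\end{corollary}

For $q\ge 2k+1$, this covers independent Dirichlet process mixtures of normals for the scores, with finite second moments, together with any absolutely continuous prior on the loadings.

\subsection*{Root-$n$ Estimation of Quantile Effects}
Suppose now that $T$ is binary, $k=3$, and we observe $n$ independent copies of $(T,Z)$, where $Z=L(T)$. This is the case when three outcomes are themselves the scores. Fix $a\in(0,1)^3$, and let $y^*\in\R^6$ collect the quantiles $y^*_{tj}=F_{tj}^{-1}(a_j)$. Put $B_j(y)=\one\{Z_j\le y_{Tj}\}$, and let $g(y)$ be the vector of the six moment functions
\[
B_j(y)-a_j\quad(j=1,2,3),\qquad B_i(y)B_j(y)-a_ia_j\quad(i<j).
\]
These equations may have spurious roots, so we first locate the correct one. Let $\P_n$ be the empirical measure, and let $\hat G_{tj}$ be the empirical distribution function of $Z_j$ in arm $t$. For a family $w=(w_{tj})$ of increasing homeomorphisms of $[0,1]$, define
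\[
D_n(w)=\sup_{b\in[0,1]^3}\big|\P_n\{w_{Tj}(\hat G_{Tj}(Z_j))\le b_j,\ j=1,2,3\}-b_1b_2b_3\big|.
\]
Let $\mathrm{Lip}(w)$ be the largest Lipschitz constant of the $w_{tj}$ and their inverses. Let $\hat w$ minimize $D_n(w)+n^{-1/2}\mathrm{Lip}(w)$ to within $n^{-1/2}$, and put $\tilde y_{tj}=\hat G_{tj}^{-1}(\hat w_{tj}^{-1}(a_j))$. Finally, let $\hat y$ minimize $|\P_ng(y)|$ over $|y-\tilde y|\le n^{-1/4}$.

\begin{theorem}\label{rootn}
Assume rank similarity, independent ranks and positive continuous score densities. Let $e$ be continuous, bounded away from zero and one, and strictly monotone in each argument. Then the Jacobian $\mathcal J$ of $y\mapsto\E g(y)$ at $y^*$ is nonsingular, and
\[
\sqrt n\,(\hat y-y^*)\ \Rightarrow\ \mathcal N\big(0,\ \mathcal J^{-1}\,\mathrm{Var}\{g(y^*)\}\,\mathcal J^{-\top}\big).
\]
\end{theorem}

In particular, $\hat y_{1j}-\hat y_{0j}$ estimates the quantile treatment effect at the parametric rate, without any estimate of the mechanism.

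\section*{5. Discussion}

The joint distribution of multivariate outcomes can identify causal effects under unmeasured confounding, even when every outcome is affected by treatment. The information comes from confounding that acts through several factors at once. When selection depends on a single independent factor, or on none, the data cannot distinguish it from a treatment effect on that factor. Estimation should therefore be expected to deteriorate near such mechanisms, as it does with weak instruments.

The assumptions are substantive. In the wildfire example, rank similarity says that the same sources are present on smoke and non-smoke days, and that smoke does not systematically reorder days by the intensity of a source. Restricted dependence limits how the sources vary together. We do not cover continuous treatments or different numbers of factors in different arms. The root-$n$ result requires observed scores. With unknown loadings and noisy outcomes we prove identification and posterior consistency at almost every parameter, but no rate.

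\bigskip
\begin{center}\textbf{SUPPLEMENTARY MATERIALS}\end{center}

\section*{A. Reduction to an Alignment Problem}

\begin{proof}[Proof of Property~\ref{reduce}]
Condition on $T=t$ and omit $t$. By symmetry, assume $k'\le k$. The covariance of $Y$ is $\Gamma=\Lambda\,\mathrm{Cov}(L)\Lambda^\top$ plus a diagonal matrix, and $\mathrm{Cov}(L)$ is positive definite. Fix a row $r$, and disjoint sets $I,J$ of $k$ other rows with $\Lambda_I$ and $\Lambda_J$ nonsingular. The minor with rows $\{r\}\cup I$ and columns $\{r\}\cup J$ vanishes for both $\Gamma$ and $\Gamma'$. The two submatrices can differ only in the entry $(r,r)$, whose cofactor is nonzero. Hence $\Gamma=\Gamma'$. So $k=k'$, and $\Lambda,\Lambda'$ have the same column space. This is the argument of Anderson and Rubin (1956).

Let $\rho_r$ be the ratio of the characteristic functions of $\xi'_r$ and $\xi_r$, and put $R(\omega)=\prod_r\rho_r(\omega_r)$. On $\ker\Lambda^\top$ we have $R(\omega)=\exp\{\ii\omega^\top(\mu-\mu')\}$. This kernel contains vectors $a,b$ with $a_r=b_r=1$, supported on $\{r\}\cup I$ and $\{r\}\cup J$. The identity $R(xa+yb)=R(xa)R(yb)$ reduces to $\rho_r(x+y)=\rho_r(x)\rho_r(y)$. Both errors are centered, so $\rho_r$ has derivative zero at the origin. Thus $\rho_r\equiv1$.

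Dividing by the characteristic function of the error shows that $\mu+\Lambda L$ and $\mu'+\Lambda'L'$ have the same law given $T=t$. Their supports are affine subspaces of dimension $k$, which therefore coincide. This defines $A_t$, and $A_t(L(t))\eqd L'(t)$ given $T=t$. Rank similarity gives \eqref{align}.

If all the $H_t$ agree, then $(T,U'(t))\eqd(T,H_t(U))$ for each $t$. Since $\mu'_t+\Lambda'_tF_t'^{-1}(H_t(U))=\mu_t+\Lambda_tF_t^{-1}(U)$ and the error laws agree, the last claim follows.
\end{proof}

\section*{B. Identification for Almost Every Mechanism}

\begin{proof}[Proof of Theorem~\ref{generic}]
\emph{Step 1: finitely many unknowns.} Fix $r$ and $m$. Write the cells as $Q_i=\prod_j((i_j-1)/m,\,i_j/m]$, and consider only interior cells, those with $2\le i_j\le m-1$ for all $j$. Let $\theta$ consist of invertible $k\times k$ matrices $M_t$ and thresholds $y_{tj1}<\dots<y_{tj,m-1}$, for all $t$ and $j$. Define the bounded parallelepipeds
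\[
R_{ti}(\theta)=\{l:\ y_{tj,i_j-1}<(M_tl)_j\le y_{tj,i_j}\ \text{for all }j\},
\]
and, for $\gamma$ in the domain of $\Phi_{rm}$,
\[
G_i(\theta,\gamma,\beta)=\sum_t\int_{R_{ti}(\theta)}e_t^\beta(F_t(l))f_t(l)\,dl-\Phi_{rm}(\gamma)_i .
\]
The pair $(\theta,\gamma)$ ranges over an open set of dimension
\[
D\le(K+1)(k^2+km)+d_r(m)=o(m^k),
\]
where we used $k\ge2$. Since $f_t$ is locally bounded and $e^\beta_t\le1$, the function $G_i$ is locally Lipschitz in $(\theta,\gamma)$, uniformly in $\beta$. Both $G_i$ and its partial derivatives in the $\beta_{t\ell}$ are jointly continuous, with $\beta$ in the space $\ell^1$.

\emph{Step 2: a competitor solves too many equations.} Suppose that $e^\beta$ does not yield identification. By Property~\ref{reduce}, there is a competitor, with copula in some $\C_r$, for which $H_t\ne H_s$ for some $s,t$. By continuity there is an open cube $B$, with closure in $(0,1)^k$, such that
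\[
H_t^{-1}(B)\cap H_s^{-1}(B)=\emptyset .
\]
Let $\I$ index the cells contained in $B$. Their number $N$ is of order $m^k$, so we can choose $m$ with $N>D$.

For each treatment level $v$, write $A_v(l)=M_vl+b_v$ and take $y_{vja}=F_{vj}'^{-1}(a/m)-b_{vj}$. For this $\theta$ we have $F_v(R_{vi}(\theta))=H_v^{-1}(Q_i)$. By \eqref{align}, there is a $\gamma$ with $G_i(\theta,\gamma,\beta)=0$ for all $i\in\I$.

We claim that at this point the gradients in $\beta$ of the $G_i$, $i\in\I$, are linearly independent. Suppose that a combination with coefficients $c_i$ vanishes, and put $g=\sum_{i\in\I}c_i\one_{Q_i}$. Differentiating \eqref{prior} gives, for all $v$ and $\ell$,
\[
\E\Big[\psi_\ell(U)\,e_v^\beta(U)\Big\{g(H_v(U))-\sum_we^\beta_w(U)\,g(H_w(U))\Big\}\Big]=0 .
\]
The copula has a positive density and $e_v^\beta>0$. By the assumption on the $\psi_\ell$, the term in braces vanishes almost everywhere. Hence $g\circ H_t=g\circ H_s$ almost everywhere. These functions have disjoint supports, so both vanish almost everywhere. Each $H_t^{-1}(Q_i)$ has nonempty interior, so every $c_i=0$. This proves the claim.

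Write $G_\I=(G_i)_{i\in\I}$. It follows that, for some set $J$ of $N$ coordinates of $\beta$,
\begin{equation}\label{bad}
G_\I(\theta,\gamma,\beta)=0\quad\text{and}\quad\det\partial_{\beta_J}G_\I(\theta,\gamma,\beta)\ne0\quad\text{for some }(\theta,\gamma).
\end{equation}

\emph{Step 3: this has probability zero.} There are countably many choices of $(r,m,\I,J)$ with $N>D$. Fix one. The set of $\beta$ satisfying \eqref{bad} is a countable union of closed sets, because $(\theta,\gamma)$ ranges over a $\sigma$-compact set. Now fix the coordinates of $\beta$ outside $J$. Near a solution of \eqref{bad}, the derivative in $\beta_J$ is close to a fixed invertible matrix. Any two nearby solutions therefore satisfy
\[
|\beta_J-\bar\beta_J|\le C\,|G_\I(\theta,\gamma,\beta_J)-G_\I(\theta,\gamma,\bar\beta_J)|\le C'\,|(\theta,\gamma)-(\bar\theta,\bar\gamma)| ,
\]
where the second inequality uses $G_\I(\theta,\gamma,\beta_J)=G_\I(\bar\theta,\bar\gamma,\bar\beta_J)=0$. So the values of $\beta_J$ at nearby solutions form a Lipschitz image of a subset of $\R^D$. This is a null set in $\R^N$. Countably many such neighborhoods cover all the solutions. Since $\beta_J$ has a density and is independent of the other coordinates, Fubini's theorem shows that \eqref{bad} has probability zero.
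\end{proof}

\section*{C. Identification under Explicit Conditions}

\begin{proof}[Proof of Property~\ref{ds}]
Put $g_j=\log f_j$ and $\Delta_xg(l)=g(l+x)-g(l)$, and write $A^{-1}(l')=Nl'+c$. The function
\[
\sum_ig_i((Nl'+c)_i)-\sum_i\log f_i'(l'_i)
\]
is bounded. Suppose that row $j$ of $N$ has nonzero entries in two columns $a\ne b$. Taking differences in $l'_a$ and $l'_b$ removes the second sum, so
\begin{equation}\label{diff}
\sum_i\Delta_{xN_{ia}}\Delta_{yN_{ib}}\,g_i(l_i)\quad\text{is bounded in }(x,y,l).
\end{equation}
A further difference in $l_j$ shows that the third differences of $g_j$ are uniformly bounded. A continuous function on $\R$ with uniformly bounded third differences is within a bounded distance of a polynomial of degree at most two (Whitney, 1957). Since $f_j$ is integrable, the quadratic coefficient is negative, and $f_j$ is nearly Gaussian.

Thus $j$ is the only row with more than one nonzero entry, and the sum in \eqref{diff} reduces to its $j$-th term. That term is a nonzero multiple of $xy$ plus a bounded function, a contradiction. So each row of $N$ has exactly one nonzero entry, and the result follows because $N$ is invertible.
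\end{proof}

\begin{proof}[Proof of Property~\ref{rigid}]
Call a component $I$ of the open set $\{u:s_j(u)\ne u\}$ a \emph{moving interval} of $s_j$. It is invariant under $s_j$, and the orbit of any of its points tends to its two endpoints. Numbering the half-open intervals between successive points of one orbit gives a monotone map $n:I\to\mathbb Z$ with $n(s_j(u))=n(u)+1$. We suppose that some $s_i$ is not the identity and derive a contradiction.

\emph{Step 1: invariant sets.} Let $I$ be a moving interval of $s_i$, and let $j\ne i$. Let $F\subset(0,1)$ be a Borel set of positive measure with $s_j(F)=F$. Write $U_{-j}$ for $U$ without its $j$-th coordinate, and $s_{-j}$ for the product of the other maps. We claim that
\begin{equation}\label{flux}
\P(T=1,\,U_{-j}\in B\mid U_j\in F)=\P(T=1,\,U_{-j}\in B)\quad\text{for Borel }B\subset\{u_i\in I\}.
\end{equation}
For an arbitrary Borel set $B$, let $\kappa(B)$ be the difference of the two sides. We have
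\[
\P(V_{-j}\in B)-\P(U_{-j}\in B)=\P(T=1,U_{-j}\in s_{-j}^{-1}B)-\P(T=1,U_{-j}\in B).
\]
The same identity holds conditionally on the event $\{U_j\in F\}=\{V_j\in F\}$. This event is independent of $U_{-j}$ and of $V_{-j}$, so the left side is unchanged. Hence the finite signed measure $\kappa$ is invariant under $s_{-j}$, and so is $|\kappa|$. The disjoint slabs $\{u_i\in I,\ n(u_i)=z\}$, $z\in\mathbb Z$, then have equal $|\kappa|$-measure. That measure must be zero, which proves \eqref{flux}.

\emph{Step 2: active factors move almost everywhere.} Every subset of the fixed set of $s_j$ is invariant. By \eqref{flux}, $e(u)=\E[e(U)\mid U_{-j}=u_{-j}]$ for almost every $u$ with $u_i\in I$ and $s_j(u_j)=u_j$. If $j\ne i$ is active, the fixed set of $s_j$ must therefore be null. Applying this again with one such $j$ in the role of $i$, we see that the fixed set is null for every active factor.

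Given any $j$, choose an active $i\ne j$, take $B=\{u_i\in I\}$ in \eqref{flux}, and sum over the moving intervals of $s_i$. This gives
\begin{equation}\label{balance}
\P(T=1\mid U_j\in F)=p\quad\text{for every $j$ and every $s_j$-invariant $F$ of positive measure.}
\end{equation}
Relabel and reflect the coordinates so that selection occurs in the upper tail of factor $1$ and factors $2$ and $3$ are active. If $s_1$ had a fixed point $a$ close to $1$, then $F=(a,1)$ would contradict \eqref{balance}. So $s_1$ has a moving interval $I_1$ with right endpoint $1$. Choose moving intervals $I_2,I_3$ of $s_2,s_3$, and let $n_1,n_2,n_3$ be the three numberings.

\emph{Step 3: a local identity.} Condition on the event $\{U_j\in I_j,\ j\le3\}=\{V_j\in I_j,\ j\le3\}$. The integers $N_j=n_j(U_j)$ are independent, and so are the integers $N_j+T=n_j(V_j)$. Let $\phi_j$ and $\tilde\phi_j$ be their characteristic functions. When $x_1+x_2+x_3=0$, the variable $T$ cancels, so $\prod_j\phi_j(x_j)=\prod_j\tilde\phi_j(x_j)$.

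Near the origin, the continuous logarithms $\rho_j=\log(\tilde\phi_j/\phi_j)$ with $\rho_j(0)=0$ therefore satisfy
\[
\rho_1(x)+\rho_2(y)+\rho_3(-x-y)=0 .
\]
Setting $x$ or $y$ to zero shows that $\rho_2(x)=\rho_1(x)=-\rho_3(-x)$. So $\rho_1$ is locally additive, and $\rho_1(x)=\ii cx$ near zero for a constant $c$.

By independence, $\phi_1$ and $\tilde\phi_1$ are unchanged if we condition only on $\{U_1\in I_1\}$, and we do so from now on. Divide the identity
\[
\tilde\phi_1(x)-\phi_1(x)=\{\exp(\ii x)-1\}\,\E[T\exp(\ii xN_1)]
\]
by $\ii x$ and let $x\to0$. This gives $c=\E T$, which equals $p$ by \eqref{balance}. Choose $\sigma=\pm1$ so that $\sigma n_1(u)\to+\infty$ as $u\to1$, and put $W=\sigma N_1$. For some $x_0>0$,
\begin{equation}\label{local}
\E\exp\{\ii x(W+\sigma T)\}=\E\exp\{\ii x(W+\sigma p)\},\qquad|x|<x_0 .
\end{equation}

\emph{Step 4: an exponential moment.} Subtract $\E\exp(\ii xW)$ from both sides of \eqref{local} and divide by $\ii\sigma x$. We obtain
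\begin{equation}\label{test}
\E\Big[T\int_0^1g(W+\sigma v)\,dv\Big]=\E\Big[\int_0^pg(W+\sigma v)\,dv\Big]
\end{equation}
for $g(w)=\exp(\ii xw)$ with $|x|<x_0$. By Fubini's theorem, \eqref{test} holds for the Fourier transform $g$ of any finite complex measure on $(-x_0,x_0)$.

By (iii), there is a $w_0>0$ such that $\P(T=1\mid W=w)-p$ has constant sign and absolute value at least $\eta$ for all integers $w\ge w_0$. Fix $0<\lambda<\min(x_0,1,\eta/2)$, and define
\[
\chi(w)=\int_0^1\sin(xw)\,dx=\frac{1-\cos w}{w},\qquad g_m(w)=\Big\{1+\tfrac12\chi(\lambda w/m)\Big\}^m .
\]
The function $g_m$ is the Fourier transform of a finite measure on $[-\lambda,\lambda]$. We have $|\chi|\le1$, $|\chi'|\le1/2$ and $\chi(w)\le\max(w,0)/2$. Hence $g_m$ is positive and bounded, and
\[
|g_m'|\le\tfrac\lambda2\,g_m,\qquad g_m(w)\le\exp\{\lambda\max(w,0)/4\},\qquad \lim_{m\to\infty}g_m(w)=\exp(\lambda w/4).
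\]
The first bound gives $|g_m(w+\sigma v)-g_m(w)|\le\lambda g_m(w)$ for $0\le v\le1$. So \eqref{test} implies
\[
|\E[(T-p)g_m(W)]|\le2\lambda\,\E g_m(W).
\]
Splitting both expectations at $w_0$, we find
\[
(\eta-2\lambda)\,\E[g_m(W);W\ge w_0]\le(1+2\lambda)\,\E[g_m(W);W<w_0]\le3\exp(\lambda w_0/4).
\]
By Fatou's lemma, $\E\exp(\lambda W/4)<\infty$.

\emph{Step 5: conclusion.} The function
\[
z\mapsto\E\exp\{z(W+\sigma T)\}-\E\exp\{z(W+\sigma p)\}
\]
is continuous on the strip $0\le\mathrm{Re}\,z\le\lambda/4$ and analytic in its interior. By \eqref{local}, it vanishes on a segment of the boundary. By the reflection principle and the identity theorem, it vanishes on the whole strip. Since $W$ and $T$ are integers, its value at $z=2\pi\ii$ is $1-\exp(2\pi\ii\sigma p)$. This is nonzero because $0<p<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Take a competitor in $\mathcal M$, and let $M_t$ be the linear part of $A_t$. By Property~\ref{reduce}, almost everywhere,
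\[
e_t(F_t(l))\,f_t(l)=|\det M_t|\;e'_t(F'_t(A_t(l)))\,f'_t(A_t(l)).
\]
By strict positivity and continuity, $\log f_t-\log f'_t\circ A_t$ is bounded. By Property~\ref{ds}, the columns of $\Lambda'_t$ are nonzero multiples of those of $\Lambda_t$, in some order. The marker rows show that the order is the same in both arms and that the multiples are positive.

After relabelling the competing factors, each $H_t$ therefore acts on each coordinate separately and is increasing. By \eqref{align}, $V=H_0^{-1}(H_T(U))$ has independent coordinates. Property~\ref{rigid} gives $H_0^{-1}\circ H_1=\mathrm{id}$, and Property~\ref{reduce} gives identification.

Finally, suppose that $e$ is strictly monotone in $u_j$. Then factor $j$ is active. Moreover, $\P(T=1\mid U_j=u)$ is strictly monotone with mean $p$, so it stays away from $p$ near both ends of $(0,1)$.
\end{proof}

\section*{D. Counterexamples}

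\begin{proof}[Proof of Theorem~\ref{sharp}]
(a) We may take $U(0)=U(1)=U$ and suppose that $e$ depends only on $u_1$. Let $s\ne\mathrm{id}$ be an increasing smooth diffeomorphism of $(0,1)$, with $s(u)\ge u$, that is the identity outside a compact set. Put $S(u)=(s(u_1),u_2,\dots,u_k)$. Let $V=U$ if $T=0$ and $V=S(U)$ if $T=1$. Keep the intercepts, loadings and errors, and set
\[
L'(0)=F_0^{-1}(V),\qquad L'(1)=F_1^{-1}(S^{-1}(V)).
\]
These two vectors have the same ranks, positive continuous densities and finite second moments, and $L'(T)=L(T)$. The coordinates of $V$ are independent. Among the treated, the mean of $Y(0)$ changes by a positive multiple of the first column of $\Lambda_0$, while $Y(1)$ is unchanged. For a general continuous $e$, only the independence of $V$ can fail.

For (b) and (c), we construct $(T,X)$ and a nonzero vector $d$ with nonnegative entries such that both $X$ and $X+Td$ have independent coordinates. We then take, coordinatewise,
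\[
L(0)=L(1)=\operatorname{arsinh}X,\qquad L'(t)=\operatorname{arsinh}\{X+(T-t)d\}.
\]
In both arms we use zero intercepts, standard normal errors, and the loading matrix obtained by stacking $2I_k$, $I_k$ and $I_k$. Then $L'(T)=L(T)$. The effect on the treated is zero in the first representation and nonzero in the second. In both constructions, the tails of $X$ show that the scores have finite second moments and are not nearly Gaussian. Let $\nu_t$ denote the density of $X$ on the event $\{T=t\}$.

(b) Let $h$ be the standard logistic density. For $k=2$, put
\begin{align*}
10\,\nu_1(x,y)&=h(x)h(y+2)+h(x-1)h(y+1),\\
10\,\nu_0(x,y)&=9h(x)h(y)-h(x-1)h(y+1).
\end{align*}
The ratio $\rho(y)=h(y+1)/h(y)$ decreases strictly from $\exp(1)$ to $\exp(-1)$. Since $\exp(2)<9$, the odds
\[
\frac{\nu_1(x,y)}{\nu_0(x,y)}=\frac{\rho(y+1)+1/\rho(x-1)}{9/\rho(y)-1/\rho(x-1)}
\]
are bounded away from zero and infinity. They are strictly increasing in $x$ and strictly decreasing in $y$. Moreover,
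\begin{align*}
\nu_0(x,y)+\nu_1(x,y)&=h(x)\{9h(y)+h(y+2)\}/10,\\
\nu_0(x,y)+\nu_1(x-1,y-1)&=\{9h(x)+h(x-2)\}h(y)/10 .
\end{align*}
Both are product densities, so we can take $d=(1,1)$. The second representation is strictly positive because $\nu_1(x-1,y-1)/\nu_1(x,y)$ is bounded above and below. For $k>2$, append independent logistic coordinates, with zero entries in $d$.

(c) The density $h(x)=2(x-\sin x)/(\pi x^3)$ has characteristic function $\max(1-|\omega|,0)^2$ and lies between constant multiples of $(1+x^2)^{-1}$. Put $P(x)=\prod_jh(x_j)$ and $\one=(1,\dots,1)$. Let $\zeta$ be an even smooth function of compact support that equals one on $[-k,k]$. For small $\delta>0$, let $\kappa_\delta$ be the real Schwartz function with
\[
\int\kappa_\delta(v)\exp(\ii\omega v)\,dv=\zeta(\omega)\Big\{\frac1{1+\exp(\ii\delta\omega)}-\frac12\Big\}.
\]
Define
\[
\nu_1(x)=\tfrac12P(x)+\int P(x-v\one)\kappa_\delta(v)\,dv,\qquad\nu_0(x)=\nu_1(x-\delta\one).
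\]
Taking Fourier transforms shows that $\nu_0+\nu_1=P$. It follows that $\nu_0(x)+\nu_1(x-2\delta\one)=P(x-\delta\one)$, so we can take $d=2\delta\one$.

As $\delta\to0$, the transform of $\kappa_\delta$ tends to zero with all its derivatives, on a fixed compact support. Hence $\int(1+v^2)^k|\kappa_\delta(v)|\,dv\to0$. Since $P(x-v\one)\le C(1+v^2)^kP(x)$, we have $1/4\le\nu_1/P\le3/4$ for small $\delta$. Both representations are then strictly positive.

The function $\nu_1/P$ is real analytic and symmetric in the coordinates. It is not constant, because $P$ is not invariant under translation by $\delta\one$. Thus every factor is active.
\end{proof}

\section*{E. Statistical Guarantees}

\begin{proof}[Proof of Corollary~\ref{doob}]
We follow the argument of Doob (1949). Consider the set of parameters that share their observed law with a parameter having a different value of $\tau$. It is analytic, hence universally measurable. By Theorem~\ref{generic} and Fubini's theorem, it has prior probability zero. Choose a Borel set of probability one in its complement.

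For rational $a$, the parts of this set on which $\tau<a$ and $\tau\ge a$ have disjoint analytic images in the space of observed laws. By Lusin's separation theorem, a Borel set separates these images. So $\tau$ is almost surely a measurable function of the observed law, which is itself almost surely a measurable function of the infinite sample. By martingale convergence, the posterior probability of $\{\tau<a\}$ tends almost surely to its indicator, for every rational $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rootn}]
\emph{Step 1: the Jacobian.} The map $y\mapsto\E g(y)$ is continuously differentiable. Use the coordinates $F_{tj}(y_{tj})$, and consider a direction that changes $F_{0j}(y_{0j})$ by $\alpha_j$ and $F_{1j}(y_{1j})$ by $\alpha_j+\delta_j$. If it lies in the kernel of the Jacobian, the first three equations give $\alpha_j=-\delta_j\P(T=1\mid U_j=a_j)$. The other three then become
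\[
\delta_iC_{ij}+\delta_jC_{ji}=0,\qquad C_{ij}=\mathrm{Cov}\big(T,\one\{U_j\le a_j\}\mid U_i=a_i\big).
\]
Let $\sigma_j=\pm1$ be the direction in which $e$ is monotone in $u_j$. Then $C_{ij}$ is nonzero, with sign $-\sigma_j$. Hence
\[
\sigma_i\delta_i|C_{ij}|+\sigma_j\delta_j|C_{ji}|=0\quad\text{for all three pairs.}
\]
Three numbers cannot have pairwise opposite signs unless all vanish. So $\delta=\alpha=0$, and $\mathcal J$ is nonsingular.

\emph{Step 2: the preliminary estimator.} Let $G_{tj}$ be the distribution function of $Z_j$ given $T=t$. Define $D(w)$ as $D_n(w)$, with $\P$ and $G$ in place of $\P_n$ and $\hat G$. Orthants form a Vapnik--Chervonenkis class, $\sup|\hat G_{tj}-G_{tj}|=O_P(n^{-1/2})$, and $G_{Tj}(Z_j)$ is uniform given $T$. These facts give
\[
\sup_w|D_n(w)-D(w)|=O_P(n^{-1/2}).
\]
The family $w^*_{tj}=F_{tj}\circ G_{tj}^{-1}$ has $D(w^*)=0$, and $\mathrm{Lip}(w^*)<\infty$ by strict positivity. Comparing $\hat w$ with $w^*$ yields $\mathrm{Lip}(\hat w)=O_P(1)$ and $D(\hat w)=O_P(n^{-1/2})$.

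Suppose that $D(w)=0$, and put $H_{tj}=w_{tj}\circ G_{tj}\circ F_{tj}^{-1}$. Then $H_T(U)$ is uniform on the cube. Property~\ref{rigid} gives $H_0=H_1$, and the uniform margins force this map to be the identity. So $w^*$ is the only zero of $D$. Each set $\{\mathrm{Lip}(w)\le C\}$ is compact in the uniform norm, and $D$ is continuous on it. Therefore $\hat w\to w^*$ uniformly, in probability, and $\tilde y$ is consistent.

Since $G_{tj}(\tilde y_{tj})=\hat w_{tj}^{-1}(a_j)+O_P(n^{-1/2})$, each coordinate of $\E g(y)$ at $y=\tilde y$ is at most $D(\hat w)+O_P(n^{-1/2})$ in absolute value. Step~1 now gives $\tilde y-y^*=O_P(n^{-1/2})$.

\emph{Step 3: the limit.} The functions $g(y)$ form a Donsker class and are continuous in $y$ in mean square (van der Vaart, 1998, Chapter~19). Hence, uniformly on shrinking neighborhoods of $y^*$,
\[
\P_ng(y)=\P_ng(y^*)+\mathcal J(y-y^*)+o_P(n^{-1/2}+|y-y^*|).
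\]
With probability tending to one, the point $y^\circ=y^*-\mathcal J^{-1}\P_ng(y^*)$ lies in the ball that defines $\hat y$. It satisfies $\P_ng(y^\circ)=o_P(n^{-1/2})$, so the same is true of $\hat y$. The expansion then gives $\hat y=y^\circ+o_P(n^{-1/2})$, and the central limit theorem completes the proof.
\end{proof}

\section*{References}
\small
\setlength{\parindent}{0pt}

Anderson, T. W. and Rubin, H. (1956). Statistical inference in factor analysis. \emph{Proceedings of the Third Berkeley Symposium 5}, 111--150.

Cai, Y., Kalavasis, A., Mamali, K., Mehrotra, A., and Zampetakis, M. (2025). What makes treatment effects identifiable? Characterizations and estimators beyond unconfoundedness. arXiv:2506.04194.

Carneiro, P., Hansen, K. T., and Heckman, J. J. (2003). Estimating distributions of treatment effects with an application to the returns to schooling and measurement of the effects of uncertainty on college choice. \emph{International Economic Review 44}, 361--422.

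Chernozhukov, V. and Hansen, C. (2005). An IV model of quantile treatment effects. \emph{Econometrica 73}, 245--261.

Comon, P. (1994). Independent component analysis, a new concept? \emph{Signal Processing 36}, 287--314.

D'Haultf{\oe}uille, X. and F\'evrier, P. (2015). Identification of nonseparable triangular models with discrete instruments. \emph{Econometrica 83}, 1199--1210.

Doob, J. L. (1949). Application of the theory of martingales. In \emph{Le Calcul des Probabilit\'es et ses Applications}, 23--27. CNRS.

Evdokimov, K. and White, H. (2012). Some extensions of a lemma of Kotlarski. \emph{Econometric Theory 28}, 925--932.

Hausman, J. A. and Taylor, W. E. (1983). Identification in linear simultaneous equations models with covariance restrictions: an instrumental variables interpretation. \emph{Econometrica 51}, 1527--1549.

Hoyer, P. O., Shimizu, S., Kerminen, A. J., and Palviainen, M. (2008). Estimation of causal effects using linear non-Gaussian causal models with hidden variables. \emph{International Journal of Approximate Reasoning 49}, 362--378.

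Kono, H. (2024). Identification and estimation in a nonseparable instrumental variable model with multivariate outcomes. arXiv:2401.11422.

Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. \emph{Pacific Journal of Mathematics 20}, 69--76.

Sauer, T., Yorke, J. A., and Casdagli, M. (1991). Embedology. \emph{Journal of Statistical Physics 65}, 579--616.

Schur, F., K\"uhne, L., von K\"ugelgen, J., and Peters, J. (2026). Outstrumental variable regression. arXiv:2611.00266.

Torgovitsky, A. (2015). Identification of nonseparable models using instruments with small support. \emph{Econometrica 83}, 1185--1197.

Tramontano, D., Kivva, Y., Salehkaleybar, S., Drton, M., and Kiyavash, N. (2024). Causal effect identification in LiNGAM models with latent confounders. arXiv:2406.02049.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

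Vuong, Q. and Xu, H. (2017). Counterfactual mapping and individual treatment effects in nonseparable models with binary endogeneity. \emph{Quantitative Economics 8}, 589--610.

Wang, J., Zhao, Q., Hastie, T., and Owen, A. B. (2017). Confounder adjustment in multiple hypothesis testing. \emph{Annals of Statistics 45}, 1863--1894.

Whitney, H. (1957). On functions with bounded $n$th differences. \emph{Journal de Math\'ematiques Pures et Appliqu\'ees 36}, 67--95.

Zheng, J., Wu, J., D'Amour, A., and Franks, A. (2022). Sensitivity to unobserved confounding in studies with factor-structured outcomes. arXiv:2208.06552.

Zhou, Y., Tang, D., Kong, D., and Wang, L. (2024). Promises of parallel outcomes. \emph{Biometrika 111}, 537--550.

Zorzetto, D., Landy, J., Zigler, C., Parmigiani, G., and De Vito, R. (2025). Multivariate causal effects: a Bayesian causal regression factor model. arXiv:2504.03480.

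\end{document}
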